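# Dimension and Measure of Sums of Planar Sets and Arbitrary Convex Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the sum $A+\Gamma$ can be when $A\subset\mathbb R^2$ is compact and $\Gamma$ is a convex curve with no smoothness. Let $t=\dim_{\rm H}A$, and let $\alpha>0$ be the dimension of the distribution of the normal directions of $\Gamma$. We prove:

**(a)** if $t>\frac{2+\alpha}{1+2\alpha}$, then $A+\Gamma$ has positive area;

**(b)** $\dim_{\rm H}(A+\Gamma)\ge 1+\min\left\{t,\ \frac{(1+2\alpha)t+\alpha}{2+2\alpha},\ 1\right\}$;

**(c)** positive $1$-capacity of $A$ always forces positive area if and only if the distribution of the normals is not singular.

Items (a) and (b) are best possible for every $\alpha$ and $t$, even among unit circles of strictly convex $\mathcal C^1$ norms. The threshold in (a) is also sharp for pinned distance sets.

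## 1. Introduction

### 1.1. The theme of the paper

Fix a norm on the plane and let $\Gamma$ be its unit circle. The points at distance exactly $1$ from some point of $A$ form the set $A+\Gamma$. Simon and Taylor [ST] asked two questions about such sums.

**(Q1)** When does $A+\Gamma$ have positive area?

**(Q2)** When does it have the largest possible dimension, $\min\{1+\dim_{\rm H}A,\,2\}$?

They treated two extreme cases. For a curved $\mathcal C^2$ arc, the dimension of $A$ decides both questions, apart from (Q1) at the critical value $1$. For a polygon, the answers depend on finitely many projections of $A$. A general convex curve is of neither kind. It can be $\mathcal C^1$ and strictly convex while its curvature vanishes almost everywhere.

We give the best answers that can be expressed through the dimension $\alpha$ of the normal directions. At resolution $\delta$, the curve looks like a polygon with sides of length at most about $\ell=\delta^{\alpha/(1+\alpha)}$. This leaves two ranges of scales.

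- Between $1$ and $\ell$, convexity makes the contributions of different sides almost orthogonal. No dimension is lost.
- Between $\ell$ and $\delta$, each side is straight. The problem becomes one about linear projections in an $\alpha$-dimensional set of directions, and some dimension can be lost.

The exponent in (b) is the weighted average of the exponents of these two ranges. One example attains both at once.

### 1.2. History and motivation

For the Euclidean circle, Wolff proved that $\dim_{\rm H}A>1$ gives positive area [W00], and that otherwise the sum has dimension $1+\dim_{\rm H}A$ [W97]. Simon and Taylor [ST] obtained both statements for curved $\mathcal C^2$ arcs from a transversal family of nonlinear projections. They also characterized the sets of finite length whose sum with such an arc is null. Bongers and Taylor [BT] developed quantitative versions of this method.

The work closest to ours is that of Iosevich, Li, Palsson, Taylor and Yavicoli [ILPTY], on sums with convex curves that lack pointwise Fourier decay. We claim no novelty for curves whose normal distribution has an absolutely continuous part. Our subject is the singular case, where the usual transversality condition fails. Strictly convex norms are known to behave badly in the related distance problem of Falconer [BDN].

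For linear projections in an $\alpha$-dimensional set of directions, positive length is guaranteed when $t>2-\alpha$ [F82]. Ren and Wang [RW], building on Orponen and Shmerkin [OS], proved the sharp dimension bound $\min\{t,(t+\alpha)/2,1\}$. Their theorem is the one deep result that we use. The answer for curves differs from the linear one, since
$$\frac{2+\alpha}{1+2\alpha}<2-\alpha\qquad(0<\alpha<1).$$

Several other ideas are borrowed.

- Decomposing a rough convex curve into flat caps is standard; see [SZ].
- Discarding heavy tubes in $L^1$ and estimating the rest in $L^2$ comes from Guth, Iosevich, Ou and Wang [GIOW]. Pham, Shen and Tran [PST] combine such a splitting with Furstenberg estimates to study randomly rotated sets.
- Pairing a lattice with rational directions goes back to Jarník and to Kaufman and Mattila [KM].
- The construction in Section 6 is a form of the Perron tree; compare [KW, YZ].

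### 1.3. Notation

1. $\mathcal L_d$ is Lebesgue measure, $\mathcal H^s$ is Hausdorff measure, and $\|\mu\|$ is the mass of $\mu$. Balls are closed.
2. $X\lesssim Y$ means $X\le CY$, where $C$ does not depend on the scale. We write $X\sim Y$ if also $Y\lesssim X$.
3. A *convex curve* is a compact connected subset, of positive length, of the boundary of a planar convex body.
4. A compact set has *positive $1$-capacity* if it supports a probability measure $\mu$ with $I_1(\mu):=\iint|a-b|^{-1}d\mu(a)\,d\mu(b)<\infty$.

**Definition 1.1** (Normal measure and its dimension). The *normal measure* $S_\Gamma$ of a convex curve $\Gamma$ is the image of $\mathcal H^1|_\Gamma$ under the outer unit normal. We put
$$\alpha(\Gamma):=\inf\{\dim_{\rm H}D:\ D\subset S^1\text{ Borel},\ S_\Gamma(S^1\setminus D)=0\}.$$

A polygon has $\alpha(\Gamma)=0$. A $\mathcal C^2$ arc with a point of non-zero curvature has $\alpha(\Gamma)=1$.

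## 2. Main results on dimension and measure

**Theorem 2.1** (Measure and dimension of $A+\Gamma$ for convex $\Gamma$). *Let $\Gamma$ be a convex curve with $\alpha=\alpha(\Gamma)>0$. Let $A\subset\mathbb R^2$ be compact and non-empty, and put $t=\dim_{\rm H}A$.*

**(a)** *If $t>\dfrac{2+\alpha}{1+2\alpha}$, then $\mathcal L_2(A+\Gamma)>0$.*

**(b)** *In all cases,* $\ \dim_{\rm H}(A+\Gamma)\ge1+\min\left\{t,\ \dfrac{(1+2\alpha)t+\alpha}{2+2\alpha},\ 1\right\}$.

The proof is in Section 4. Since $A+\Gamma$ is a Lipschitz image of $A\times\Gamma$, its dimension never exceeds $1+t$. This gives the following.

**Corollary 2.2** (Curvature is not needed). *Suppose that $\alpha(\Gamma)=1$. Then $\dim_{\rm H}(A+\Gamma)=\min\{1+t,2\}$, and $\mathcal L_2(A+\Gamma)>0$ whenever $t>1$.*

There are singular measures of dimension $1$, so the corollary includes curves whose curvature is zero almost everywhere. When $\alpha<1$, no part of Theorem 2.1 can be improved.

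**Theorem 2.3** (Sharpness). *For each $\alpha\in(0,1)$ there is a strictly convex $\mathcal C^1$ norm whose unit circle $\Gamma$ has $\alpha(\Gamma)=\alpha$ and the following property. For each $t\in(0,2)$ there is a compact set $A$ with $0<\mathcal H^t(A)<\infty$ and*
$$\mathcal H^{1+v}(A+r\Gamma)=0\quad\text{for all }r>0,\qquad\text{where }v=\frac{(1+2\alpha)t+\alpha}{2+2\alpha}.$$
*Thus equality holds in Theorem 2.1(b), and $\mathcal L_2(A+r\Gamma)=0$ when $t\le\frac{2+\alpha}{1+2\alpha}$.*

This is proved in Section 5. The threshold tends to $2$ as $\alpha\to0$. So strict convexity, even together with $\mathcal C^1$ regularity, guarantees no threshold below $2$.

### 2.1. Pinned distance sets

For a norm $\|\cdot\|$ on the plane, write $\Delta_x(A)=\{\|x-a\|:a\in A\}$.

**Corollary 2.4** (Pinned distances in a general norm). *Suppose the unit circle $\Gamma$ of the norm has $\alpha=\alpha(\Gamma)>0$. If $A$ is compact and $\dim_{\rm H}A>\frac{2+\alpha}{1+2\alpha}$, then $\mathcal L_1(\Delta_x(A))>0$ for a set of pins $x$ of positive area.*

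*For the norm of Theorem 2.3, there is a compact set of dimension $\frac{2+\alpha}{1+2\alpha}$ with $\mathcal L_1(\Delta_x(A))=0$ for almost every $x$.*

*Proof.* We have $r\in\Delta_x(A)$ exactly when $x\in A+r\Gamma$, and these pairs $(x,r)$ form a closed set. Apply Fubini's theorem together with Theorems 2.1 and 2.3. ∎

## 3. Main result at the critical dimension

Sets of dimension greater than $1$ have positive $1$-capacity, and so do some sets of dimension exactly $1$. At this finer level we can classify all convex curves.

**Theorem 3.1** (Characterizing the curves for which capacity suffices). *For a convex curve $\Gamma$, the following are equivalent.*

**(i)** *$S_\Gamma$ is not singular with respect to length on $S^1$.*

**(ii)** *$\mathcal L_2(A+\Gamma)>0$ for every compact set $A$ of positive $1$-capacity.*

That (i) implies (ii) is a version of the transversality argument of [ST, BT]. The new part is the converse. Both are proved in Section 6.

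**Remark 3.2** (What remains open). Theorem 2.1 is the best statement that depends only on $\alpha$. We do not determine the threshold of each individual curve. It may be lower when $S_\Gamma$ has more structure; see [CSWZ] for such phenomena in the linear setting. We also do not decide for which singular $S_\Gamma$ the rectifiability criterion of [ST] survives.

## 4. Proof of Theorem 2.1

Section 4.1 divides the curve into caps. Section 4.2 deduces the theorem from a decomposition at each frequency. Section 4.3 turns the theorem of Ren and Wang into a bound on heavy strips, and Section 4.4 uses that bound to establish the decomposition.

### 4.1. Preparation

Part (b) is trivial if $t=0$. Otherwise, by continuity, we may replace $t$ and $\alpha$ by slightly smaller positive numbers, denoted by the same letters. Put
$$u=\min\Big\{t,\frac{t+\alpha}2,1\Big\},\qquad w=\frac{\alpha t+u}{1+\alpha}.$$
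Then $\min\{w,1\}$ is the minimum in part (b), and $w>1$ exactly when $t>\frac{2+\alpha}{1+2\alpha}$.

The curve is a finite union of arcs, each similar to the graph of a convex function $\gamma:[0,1]\to\mathbb R$ with $|\gamma'|\le\frac12$. Here $\gamma'$ is the right derivative. One of these arcs has the same value of $\alpha(\Gamma)$, so we may assume that $\Gamma$ is such a graph.

Let $\xi$ be the image of $\mathcal L_1|_{[0,1)}$ under $\gamma'$. The set where $\sup_r r^{-\alpha}\xi(B(\theta,r))=\infty$ has $\mathcal H^\alpha$-measure zero, so it does not carry $\xi$. Hence there are a Borel set $K\subset[0,1)$ with $\mathcal L_1(K)>0$ and a constant $C$ such that
$$\xi\big(B(\gamma'(x),r)\big)\le Cr^\alpha\qquad(x\in K,\ r>0).\tag{4.1}$$
For $E\subset[0,1)$, let $\sigma_E$ be the image of $\mathcal L_1|_E$ under $x\mapsto(x,\gamma(x))$. Frostman's lemma gives a non-zero measure $\mu$ on $A$ with $\mu(B(a,r))\le r^t$ for all balls. The measure
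$$\nu:=\mu*\sigma_K$$
is non-zero and is carried by $A+\Gamma$.

Let $\delta=2^{-k}$. A *cap of level $k$* is a maximal dyadic interval $I\subset[0,1)$ such that
$$|I|\cdot\operatorname{osc}_I\gamma'\le\delta .$$
The caps of level $k$ partition $[0,1)$, have length at least $\delta$, and refine those of level $k-1$. The *slope* $\theta_I$ is the value of $\gamma'$ at the left endpoint of $I$.

**Lemma 4.1** (Classes of caps). *For large $k$, the caps of level $k$ that meet $K$ can be divided into $O(k)$ classes. Within a class, all caps have the same length $\ell$, and the following hold with $\beta=\delta/\ell$:*

1. *the slopes are $\beta$-separated;*
2. *an interval of radius $r\ge\beta$ contains $\lesssim r^\alpha/\ell$ of the slopes;*
3. *$\ell\lesssim\delta^{\alpha/(1+\alpha)}$.*

*Proof.* Consider the caps of length $\ell$ that meet $K$ and have slope in a given interval of radius $r\ge\beta$. Choose $x\in K$ in one of them. Then $\gamma'$ maps all of them into $B(\gamma'(x),4r)$, and (4.1) gives (2). Taking $r=\beta$ gives $\ell\lesssim(\delta/\ell)^\alpha$, which is (3). In particular $\ell<1$ for large $k$.

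List the caps of length $\ell$ that meet $K$ from left to right as $I_1,I_2,\dots$. The dyadic parent of $I_{i+2}$ lies between the left endpoints of $I_i$ and $I_{i+4}$. By maximality, $\gamma'$ oscillates by more than $\beta/2$ on this parent. Since $\gamma'$ is monotone, $\theta_{I_{i+4}}-\theta_{I_i}>\beta/2$. Sorting by $\ell$ and by $i$ modulo $8$ gives (1). ∎

Let $\sigma_k$ be the sum of $\sigma_I$ over the caps of level $k$ that meet $K$. Then $\sigma_K\le\sigma_k\le\sigma_{k-1}$.

Fix a smooth function $\psi\ge0$ supported in $[-1,1]$ with integral $1$. Let $\psi_k$ be the measure $2^k\psi(2^ky)\,dy$ on the vertical axis. Then
$$F_k:=\mu*\sigma_k*\psi_k$$
is a function with $F_k\lesssim2^k$.

### 4.2. Proof of both parts of Theorem 2.1

The following proposition is verified in Section 4.4.

**Proposition 4.2** (Decomposition at one frequency). *For each $w'\in(0,w)$ there is $c>0$ such that, for all large $k$,*
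$$\mu*\sigma_k*(\psi_k-\psi_{k-1})=g_k+b_k,\qquad\|b_k\|_1\le2^{-ck},\qquad\|g_k\|_2^2\le2^{k(1-w')}.$$

Since $\sigma_k\le\sigma_{k-1}$ and $\psi\ge0$, we have $F_k\le F_{k-1}+g_k+b_k$. Therefore, for large $j$ and all $k>j$,
$$\nu*\psi_k\le F_k\le F_j+\sum_{j<i\le k}\big(|g_i|+|b_i|\big).\tag{4.2}$$

*Proof of (a).* Here $w>1$, and we take $w'>1$. By (4.2), the functions $\nu*\psi_k$ are dominated by a single locally integrable function. Their weak limit $\nu$ is therefore absolutely continuous, so $\mathcal L_2(A+\Gamma)>0$. ∎

*Proof of (b).* Take $0<s<w'<\min\{w,1\}$, and suppose that $\dim_{\rm H}(A+\Gamma)<1+s$. For any $k_0$, we can cover $A+\Gamma$ by sets $E_k$, $k\ge k_0$, where $E_k$ is a union of at most $2^{k(1+s)}$ dyadic squares of side $2^{-k}$.

Let $E_k^*$ be the vertical $2^{-k}$-neighborhood of $E_k$. Then $\mathcal L_2(E_k^*)\le3\cdot2^{-k(1-s)}$. Apply (4.2) with $j=\lceil(1-s)k/2\rceil$, and use the Cauchy–Schwarz inequality for the $g_i$:
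$$\nu(E_k)\le\int_{E_k^*}\nu*\psi_k\lesssim2^{j}2^{-k(1-s)}+2^{-cj}+2^{-k(1-s)/2}\,2^{k(1-w')/2}.$$
Each term decays exponentially in $k$. For large $k_0$ we obtain $\sum_{k\ge k_0}\nu(E_k)<\|\nu\|$, a contradiction. ∎

### 4.3. The Furstenberg estimate and heavy strips

A non-empty family $\mathcal P$ of dyadic $\beta$-squares is a *$(\beta,s,C)$-set* if every ball of radius $r\ge\beta$ meets at most $Cr^s\#\mathcal P$ of them. A *dyadic $\beta$-tube* is the union of the lines $y=\theta x+v$ with $(\theta,v)$ in a dyadic $\beta$-square and $|\theta|\le1$. Families of tubes are identified with the corresponding families of squares.

**Theorem 4.3** (Ren and Wang [RW, Theorem 4.1]). *Let $0<\alpha\le1$, $0<t\le2$ and $u=\min\{t,(t+\alpha)/2,1\}$. For each $\kappa>0$ there is $\varepsilon>0$ such that the following holds for all small dyadic $\beta$.*

*Let $\mathcal P$ be a $(\beta,t,\beta^{-\varepsilon})$-set in $[0,1]^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\beta,\alpha,\beta^{-\varepsilon})$-set of $M$ dyadic $\beta$-tubes meeting $p$. Then*
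$$\#\bigcup_{p\in\mathcal P}\mathcal T(p)\ge\beta^{-u+\kappa}M.$$

We need a form of this for measures, including measures of very small mass. Write $\pi_\theta(x,y)=y-\theta x$.

**Lemma 4.4** (Heavy strips are rare). *For each $\kappa>0$ there is $\varepsilon>0$ such that the following holds for all small dyadic $\beta$. Let $\omega$ be a measure on $[0,1]^2$ with $\omega(B(a,r))\le r^t$ for all balls. Let $\Theta\subset[-\frac12,\frac12]$ be non-empty and $\beta$-separated, with*
$$\#\big(\Theta\cap B(\theta,r)\big)\le\beta^{-\varepsilon}r^\alpha\,\#\Theta\qquad(r\ge\beta).$$
*Put*
$$H_\theta(\omega)=\Big\{a:\ \omega\{b:|\pi_\theta(a-b)|\le\beta\}\ge\beta^{u-\kappa}\Big\}.$$
*Then*
$$\frac1{\#\Theta}\sum_{\theta\in\Theta}\omega\big(H_\theta(\omega)\big)\le\beta^\varepsilon\|\omega\|.$$

*Proof.* Suppose that the inequality fails. We first pass to a measure of mass about $1$ by the standard device of random translations.

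Note that $\|\omega\|\le1$. Let $n=\lceil1/\|\omega\|\rceil$, and let $\omega'$ be the sum of the translates of $\omega$ by independent uniform vectors $z_1,\dots,z_n\in[0,1]^2$. Then $1\le\|\omega'\|\le2$.

For a dyadic square $Q$ of side $r\in[\beta,1]$, the variables $X_i=r^{-t}\omega(Q-z_i)$ lie in $[0,1]$, and $\sum_i\mathbb EX_i\le2r^{2-t}\le2$. Hence $\mathbb E\exp(\sum_iX_i)\lesssim1$, and $\sum_i X_i>3\log(1/\beta)$ has probability $O(\beta^3)$. Only $O(\beta^{-2})$ squares are relevant. So we can fix the $z_i$ such that
$$\omega'(B(a,r))\lesssim\log(1/\beta)\,r^t\qquad(r\ge\beta).\tag{4.3}$$

The set $H_\theta(\omega')$ contains each translate $H_\theta(\omega)+z_i$. The average of $\omega'(H_\theta(\omega'))$ over $\Theta$ is therefore at least $\beta^\varepsilon$. It follows that there is a set $G$ with $\omega'(G)\gtrsim\beta^\varepsilon$, each point of which belongs to $H_\theta(\omega')$ for at least
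$$M:=\lceil\beta^\varepsilon\#\Theta/4\rceil$$
values of $\theta$. After passing to a subset and translating, we may assume that $G\subset[0,1)^2$.

Dyadic pigeonholing gives a number $\lambda$ and a family $\mathcal P$ of dyadic $\beta$-squares such that $\omega'(p\cap G)\sim\lambda$ for $p\in\mathcal P$, and $\lambda\,\#\mathcal P\ge\beta^{2\varepsilon}$. By (4.3), $\mathcal P$ is a $(\beta,t,\beta^{-4\varepsilon})$-set.

For each $p\in\mathcal P$, choose $a\in p\cap G$ and $M$ slopes $\theta$ with $a\in H_\theta(\omega')$. Let $\mathcal T(p)$ consist of the dyadic tubes whose parameter squares contain the points $(\theta,\pi_\theta a)$. These tubes are distinct, they meet $p$, and they form a $(\beta,\alpha,\beta^{-4\varepsilon})$-set. If $\varepsilon$ is small, Theorem 4.3 with $\kappa/2$ shows that there are at least $\beta^{-u+\kappa/2}M$ tubes in total.

On the other hand, $\|\omega'\|\le2$. So for each $\theta$, the set $\pi_\theta(H_\theta(\omega'))$ is covered by $O(\beta^{-u+\kappa})$ intervals of length $\beta$. The total number of tubes is thus
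$$\lesssim\beta^{-u+\kappa}\#\Theta\lesssim\beta^{-u+\kappa-\varepsilon}M.$$
This is a contradiction when $\varepsilon<\kappa/4$ and $\beta$ is small. ∎

### 4.4. Checking the decomposition

*Proof of Proposition 4.2.* Put $\kappa=(w-w')/4$, and take $\varepsilon\in(0,1)$ from Lemma 4.4. Write $\Psi=\psi_k-\psi_{k-1}$. There are only $O(k)$ classes in Lemma 4.1, so we may treat them separately. Fix a class of $N$ caps of length $\ell$. Note that $N\ell\le1$.

If $N\ell\le\delta^{\varepsilon/4}$, the contribution of the class has $L^1$ norm $\lesssim\delta^{\varepsilon/4}$, and we put it into $b_k$.

Assume from now on that $N\ell>\delta^{\varepsilon/4}$. Separation of the slopes gives $N\le2/\beta$. Thus $\delta^{\varepsilon/4}<2\delta/\beta^2$, and so $\beta\le\delta^{1/3}$ for large $k$. By Lemma 4.1(2), the slopes then satisfy the hypothesis of Lemma 4.4.

**Step 1: removing heavy cells.** For each cap $I$ of the class, tile the plane by the cells
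$$\{(x,y):\ i\ell\le x<(i+1)\ell,\ \ j\delta\le y-\theta_Ix<(j+1)\delta\},\qquad i,j\in\mathbb Z.$$
Let $\mu_I$ be the restriction of $\mu$ to the union of the cells of mass at most
$$m:=(5\ell)^t\beta^{u-\kappa}.$$

Let $Q$ be a dyadic square of side $\ell$. Every cell that meets $Q$ lies in $5Q$. Rescale $5Q$ to $[0,1]^2$, and let $\omega$ be the image of $(5\ell)^{-t}\mu|_{5Q}$. A cell of mass greater than $m$ that meets $Q$ is mapped into $H_{\theta_I}(\omega)$. Lemma 4.4 gives
$$\frac1N\sum_I(\mu-\mu_I)(Q)\le\beta^\varepsilon\mu(5Q).$$
Summing over $Q$, we obtain
$$\Big\|\sum_I(\mu-\mu_I)*\sigma_I*\Psi\Big\|_1\le2\ell\sum_I\|\mu-\mu_I\|\lesssim\delta^{\varepsilon/3}.$$
We put this term into $b_k$ as well.

**Step 2: orthogonality.** It remains to estimate
$$g=\sum_I\mu_I*\sigma_I*\Psi .$$
Let $(\zeta,\eta)$ be the frequency variables. Put $z_I=\ell(\zeta+\theta_I\eta)$ and $\langle z\rangle=(1+z^2)^{1/2}$. We have
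$$\widehat{\sigma_I}(\zeta,\eta)=\int_Ie^{-i(\zeta+\theta_I\eta)x}\,e^{-i\eta(\gamma(x)-\theta_Ix)}\,dx.$$
The second factor has modulus $1$ and total variation at most $\delta|\eta|$ on $I$. Integration by parts gives
$$|\widehat{\sigma_I}(\zeta,\eta)|\lesssim\ell\,(1+\delta|\eta|)\,\langle z_I\rangle^{-1}.$$

The $N\le\delta^{-1}$ numbers $z_I$ are $\delta|\eta|$-separated. Hence
$$\sum_I\langle z_I\rangle^{-1+\kappa}\lesssim\delta^{-\kappa}\Big(1+\frac1{\delta|\eta|}\Big).$$
Moreover $\widehat\Psi=\phi(\delta\eta)$, where $\phi$ is a fixed Schwartz function with $\phi(0)=0$. The Cauchy–Schwarz inequality now gives
$$|\widehat g|^2\lesssim\delta^{-\kappa}\ell^2\sum_I|\widehat{\mu_I}|^2\,\langle z_I\rangle^{-1-\kappa}\langle\delta\eta\rangle^{-2}.\tag{4.4}$$

The weight $\langle z_I\rangle^{-1-\kappa}\langle\delta\eta\rangle^{-2}$ is the Fourier transform of
$$W_I(x,y)=\frac1{2\ell\delta}\,G(x/\ell)\,e^{-|y-\theta_Ix|/\delta}.$$
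Here $G$ is the Bessel kernel of order $1+\kappa$ on $\mathbb R$, which satisfies $0\le G(x)\lesssim e^{-|x|/2}$. Every cell has $\mu_I$-mass at most $m$. Summing over cells therefore gives $W_I*\mu_I\lesssim m/(\ell\delta)$ everywhere.

By (4.4) and Plancherel's theorem,
$$\|g\|_2^2\lesssim\delta^{-\kappa}\ell^2\sum_I\int W_I*\mu_I\,d\mu_I\lesssim\delta^{-1-\kappa}\,m.$$

**Step 3: the exponent.** Since $u\le t$ and $\beta\ge\delta$, Lemma 4.1(3) gives
$$m\lesssim\delta^{-\kappa}\ell^{\,t-u}\delta^u\lesssim\delta^{-\kappa}\,\delta^{\,u+(t-u)\alpha/(1+\alpha)}=\delta^{\,w-\kappa}.$$
Adding the classes, we get $\|g_k\|_2^2\lesssim k^2\delta^{\,w-1-2\kappa}$ and $\|b_k\|_1\lesssim k\delta^{\varepsilon/4}$. The proposition follows. ∎

## 5. Proof of Theorem 2.3

For large $n$, put
$$\beta_n=2^{-n!},\qquad\ell_n=\beta_n^\alpha,\qquad\delta_n=\ell_n\beta_n,\qquad Q_n=\frac{\ell_n^{-1/2}}n.$$
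At resolution $\delta_n$, the curve will be a polygon whose slopes are fractions with denominators of size $Q_n$. The set $A$ will be a lattice inside each of its squares of side $\ell_n$.

### 5.1. The curve

Consider the fractions $p/q\in(-1,1)$ with $q\in[Q_n,2Q_n]$ prime and $q\nmid p$. There are $O(Q_n^2)$ of them, and they are $(2Q_n)^{-2}$-separated. By Chebyshev's estimate for primes, an interval $J\subset[-1,1]$ of length at least $Q_n^{-1/2}$ contains $\gtrsim|J|Q_n^2/\log Q_n$ of them.

Let $U_n$ be the union of the closed intervals of radius $\beta_n$ about these fractions. Since $\alpha<1$, the gaps between the intervals have length at least some $\epsilon_n\sim Q_n^{-2}$. Each interval of $U_{n-1}$ contains at least $m_n\sim\beta_{n-1}Q_n^2/\log Q_n$ intervals of $U_n$.

Put $D_j=\bigcap_{n\ge j}U_n$. The standard bound for nested intervals [F, Example 4.6] shows that, inside each interval of $U_j$, the set $D_j$ has dimension at least
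$$\liminf_{n\to\infty}\frac{\log(m_{j+1}\cdots m_{n-1})}{-\log(m_n\epsilon_n)}=\alpha.$$
Indeed, the numerator is $(\alpha+o(1))\log(1/\beta_{n-1})$ and the denominator is $(1+o(1))\log(1/\beta_{n-1})$. The covers $U_n$ give $\dim_{\rm H}D_j\le\alpha$.

Fix a large $n_0$. For $j\ge n_0$, Frostman's lemma provides a probability measure $\xi_j$ on $D_j$ that charges every interval of $U_j$ and satisfies $\xi_j(B(\theta,r))\le C_jr^{\alpha(1-1/j)}$. Let $\xi$ be the probability measure proportional to $\sum_{j\ge n_0}\delta_{j-1}\xi_j$.

Then $\xi$ has no atoms and has support $[-1,1]$. The least dimension of a set carrying it is $\alpha$. Also
$$\xi\big([-1,1]\setminus U_n\big)\lesssim\delta_n\qquad(n\ge n_0).\tag{5.1}$$

Let $\gamma':[0,1]\to[-1,1]$ be the inverse of the distribution function of $\xi$. It is continuous and strictly increasing. Join the graph of a primitive $\gamma$ end to end with its rotations through $90^\circ$, $180^\circ$ and $270^\circ$. The result is a closed, centrally symmetric, strictly convex $\mathcal C^1$ curve $\Gamma$, which we center at the origin. By construction $\alpha(\Gamma)=\alpha$.

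**Fact 5.1** (The curve is close to a rational polygon). *The curve $\Gamma$ lies within $O(\delta_n)$ of a union of $O(1/\ell_n)$ segments of length $O(\ell_n)$. Each segment is parallel to a non-zero integer vector with entries at most $2Q_n$ in absolute value.*

*Proof.* The graph of $\gamma$ contains $O(Q_n^2)$ arcs on which $\gamma'$ ranges over one interval of $U_n$. By (5.1), the rest of the graph lies within $O(\delta_n)$ of their endpoints. Cut these arcs into $O(1/\ell_n+Q_n^2)=O(1/\ell_n)$ pieces of length at most $\ell_n$. Each piece lies within $\ell_n\beta_n=\delta_n$ of a segment with the corresponding slope $p/q$. The rotated copies are treated in the same way. ∎

### 5.2. The set

Fix $t\in(0,2)$. Let $r_0=1$, and let $r_1,r_2,\dots$ be the sequence $\ell_{n_1},\delta_{n_1},\ell_{n_1+1},\delta_{n_1+1},\dots$. If $n_1$ is large, all the ratios $r_k/r_{k-1}$ are small.

Choose $N_k$ inductively as the largest integer with $N_1\cdots N_k\le r_k^{-t/2}$. Then
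$$N_1\cdots N_k\sim r_k^{-t/2},\qquad N_k\sim(r_{k-1}/r_k)^{t/2},\qquad r_{k-1}/N_k\ge2r_k.$$

Build a Cantor set $C\subset[0,1]$ as follows. At step $k$, replace each interval of length $r_{k-1}$ by $N_k$ subintervals of length $r_k$. Their left endpoints form a progression with difference $r_{k-1}/N_k$.

The natural measure on $C$ gives an interval of length $r\in[r_k,r_{k-1}]$ a mass
$$\lesssim\Big(1+\frac{rN_k}{r_{k-1}}\Big)r_k^{t/2}\lesssim r^{t/2}.$$
It follows that $A=C\times C$ satisfies $0<\mathcal H^t(A)<\infty$.

### 5.3. Counting

Fix $n\ge n_1$ and drop it from the subscripts. The set $A$ lies within $O(\delta)$ of $O(\ell^{-t})$ translates of the grid
$$\frac\ell N\{0,\dots,N-1\}^2,\qquad N\sim\beta^{-t/2}.$$

Take one such grid and one segment from Fact 5.1, with direction $(q,p)$. The integer $qj-pi$ takes $O(QN)$ values for $0\le i,j<N$. So the sum of the grid and the segment lies in $O(QN)$ segments of length $O(\ell)$. Its $O(\delta)$-neighborhood is covered by $O(QN\ell/\delta)$ squares of side $\delta$.

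We add over all grids and segments, and use $\ell=\delta^{\alpha/(1+\alpha)}$ and $\beta=\delta^{1/(1+\alpha)}$. The number of squares of side $\delta$ needed to cover $A+\Gamma$ is
$$\lesssim\ell^{-t}\cdot\ell^{-1}\cdot\frac{QN\ell}\delta\sim\frac1n\,\delta^{-1}\ell^{-t-1/2}\beta^{-t/2}=\frac1n\,\delta^{-1-v}.$$
Letting $n\to\infty$ gives $\mathcal H^{1+v}(A+\Gamma)=0$. Fact 5.1 also holds for $r\Gamma$, with constants depending on $r$, so the same count applies to $A+r\Gamma$. ∎

## 6. Proof of Theorem 3.1

### 6.1. The case when the normal measure is not singular

As in Section 4.1, we pass to the graph of a convex function with $|\gamma'|\le\frac12$, now chosen so that $\xi$ is not singular. The maximal function of $\xi$ is finite Lebesgue almost everywhere. So (4.1) holds with $\alpha=1$ on a set $K$ of positive measure. By monotonicity,
$$|\gamma'(x)-\gamma'(y)|\ge|x-y|/C\qquad(x\in K,\ y\in[0,1)).\tag{6.1}$$

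Let $\mu$ be a probability measure on $A$ with $I_1(\mu)<\infty$. For $a\ne b$, put $h=a-b$ and
$$f(x)=a_2+\gamma(x-a_1)-b_2-\gamma(x-b_1).$$
We claim that, for every $\rho>0$,
$$\mathcal L_1\big\{x\in(K+a_1)\cap(K+b_1):\ |f(x)|\le\rho\big\}\lesssim\rho/|h|.\tag{6.2}$$

If $|h_2|>|h_1|$, then $|f|\ge|h|/3$. The set in (6.2) is then empty unless $\rho\ge|h|/3$, in which case the bound is trivial.

If $|h_2|\le|h_1|$, we use that $f$ is monotone and Lipschitz. This gives $\int_{\{|f|\le\rho\}}|f'|\le2\rho$. By (6.1), $|f'|\ge|h_1|/C$ almost everywhere on the set in question, and (6.2) follows.

Expanding the square and using (6.2) with $\rho=2^{1-k}$, we find that
$$\|\mu*\sigma_K*\psi_k\|_2^2\lesssim I_1(\mu)$$
uniformly in $k$. Thus $\mu*\sigma_K$ has an $L^2$ density, and $\mathcal L_2(A+\Gamma)>0$.

### 6.2. The case when the normal measure is singular

We construct $A$ from the unit disc by a sequence of moves. At each stage there are $N$ discs with disjoint interiors and a common radius $r$, and we put $L=Nr$. A move replaces every disc in one of the following three ways, where $c$ is its center.

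- *Split in the direction $e$:* take the two discs of radius $r/2$ centered at $c\pm re/2$. This preserves $L$.
- *Shrink:* take the concentric disc of radius $r/2$. This halves $L$.
- *Spread:* take $100$ discs of radius $r/50$, centered on a $10\times10$ grid of spacing $r/10$ about $c$. This doubles $L$.

Let $r_k$ and $L_k$ be the values after $k$ moves. Let $A$ be the limit set, and let $\mu$ be its natural probability measure. A ball of radius $r_k$ meets $O(1)$ discs of stage $k$, so its mass is $\lesssim r_k/L_k$. Since $r_{k+1}\ge r_k/50$,
$$I_1(\mu)\lesssim\sum_k\frac1{L_k}.\tag{6.3}$$

**The choice of moves.** The moves are made in rounds $n=1,2,\dots$. For round $n$, singularity of $S_\Gamma$ gives a finite union of arcs $U\subset S^1$ with
$$\mathcal H^1(U)\le4^{-n},\qquad S_\Gamma(S^1\setminus U)\le4^{-n}.$$
Take an integer $m\ge2n$, very large in terms of $n$, $U$ and the earlier rounds. Divide $S^1$ into $2^m$ consecutive closed arcs $J_i$ of equal length. Let $e_i$ be the midpoint of $J_i$ rotated through a right angle.

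Assign to $J_i$ the value
$$\Lambda_i=\begin{cases}2^{m-n}&\text{if }J_i\cap U\ne\emptyset,\\2^{m+n}&\text{otherwise.}\end{cases}$$
The arcs fall into runs of consecutive arcs with the same value. The number of runs is bounded independently of $m$. For each run in turn, do the following:

1. spread or shrink until $L$ equals the value of the run;
2. split in each of its directions $e_i$, in order;
3. split $m$ more times in its last direction.

**The energy.** For large $m$, the number of arcs meeting $U$ is $\lesssim2^m4^{-n}$. So the moves in (2) contribute to (6.3) at most
$$\sum_i\Lambda_i^{-1}\lesssim2^m4^{-n}\,2^{n-m}+2^m\,2^{-m-n}\lesssim2^{-n}.$$
The previous round ended with $L\ge2^{n-1}$. Hence the spreading that opens round $n$ contributes a geometric series with sum $\lesssim2^{-n}$. All other moves contribute $O_U\big((m+n)2^{n-m}\big)$, which is below $2^{-n}$ for large $m$. Summing over the rounds gives $I_1(\mu)<\infty$.

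**The area.** Consider a disc just before the split in (2) with direction $e_i$, and let $\rho_i$ be its radius. Number the splits of the run from this one onward by $j=0,1,\dots$.

Split number $j$ moves centers by $2^{-j-1}\rho_i$, in a direction within $O(j2^{-m})$ of $e_i$. At the end of the run, the radius is at most $2^{-m}\rho_i$. So the part of $A$ descending from this disc lies in a rectangle with sides $2\rho_i$ and $O(2^{-m}\rho_i)$, whose long side is parallel to $e_i$.

Let $\Gamma_i$ be the set of points of $\Gamma$ that have an outer normal in $J_i$. It consists of at most two graphs over the direction $e_i$. They have Lipschitz constant $O(2^{-m})$ and total length $S_\Gamma(J_i)$. The sum of $\Gamma_i$ and one rectangle therefore has area
$$\lesssim2^{-m}\rho_i\big(S_\Gamma(J_i)+\rho_i\big).$$

There are $\Lambda_i/\rho_i$ rectangles, and the sets $\Gamma_i$ cover $\Gamma$. Hence
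$$\mathcal L_2(A+\Gamma)\lesssim\sum_i2^{-m}\Lambda_i\big(S_\Gamma(J_i)+\rho_i\big)\lesssim2^{-n}\mathcal H^1(\Gamma)+2^nS_\Gamma(S^1\setminus U)+2^n\sum_i\rho_i .$$

We have $\sum_i\rho_i\le2\rho_1$. The opening spreads force $\rho_1\to0$ as $m\to\infty$, so we may choose $m$ with $\rho_1\le4^{-n}$. Then $\mathcal L_2(A+\Gamma)\lesssim2^{-n}$ for every $n$. Thus $A$ has positive $1$-capacity and $\mathcal L_2(A+\Gamma)=0$. ∎
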